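\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\dx}{\partial_x}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\sE}{\mathsf E}
\newcommand{\sT}{\mathsf T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

\title[The CH and DP approximations beyond the gradient catastrophe]{The Camassa-Holm and Degasperis-Procesi approximations beyond the gradient catastrophe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Camassa-Holm and Degasperis-Procesi equations are known to describe shallow water waves during a fraction of the time that a wave needs to steepen. We prove that they approximate the Green-Naghdi equations and the full water waves equations, uniformly in space, long after the front has turned into an undular bore. For waves of amplitude $\eps$ in the Camassa-Holm scaling, the time of validity goes from $\eps^{-1}$ to $\eps^{-3/2+\eta}$ for every $\eta>0$, and our error estimate is optimal up to a factor $\eps^{-\eta}$.
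\end{abstract}

\maketitle

\section{Introduction}

A long wave travelling over a flat bed steepens and, if its amplitude is moderate, its front turns into a train of short oscillations called an undular bore \cite{Pe}. For the Korteweg-de Vries (KdV) equation this process is understood thanks to inverse scattering \cite{LL,CG}, and for the Green-Naghdi equations it has been described by formal modulation theory \cite{EGS}. The Camassa-Holm \cite{CH} and Degasperis-Procesi \cite{DP} equations are models for waves of this size: building on work of Johnson \cite{Jo}, Constantin and Lannes \cite{CL} proved that they approximate the governing equations. Their theorem stops, however, before the first oscillation has appeared. We show that the approximation survives the formation of the bore, crest by crest, and we find out how accurate it then is.

\subsection{Shallow water models}

Let $\eps$ be the ratio of amplitude to depth and $\sqrt\mu$ the ratio of depth to wavelength. The water waves equations for the elevation $\zeta$ and the velocity potential $\phi$ are
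\begin{equation}\label{ww}
\left\lbrace
\begin{array}{lcl}
\mu\phi_{xx}+\phi_{zz}=0&\mbox{ for }&-1<z<\eps\zeta,\\
\phi_z=0&\mbox{ at }&z=-1,\\
\zeta_t+\eps\zeta_x\phi_x=\frac1\mu\phi_z&\mbox{ at }&z=\eps\zeta,\\
\phi_t+\frac\eps2\phi_x^2+\frac\eps{2\mu}\phi_z^2+\zeta=0&\mbox{ at }&z=\eps\zeta.
\end{array}\right.
\end{equation}
The flow is determined by $\zeta$ and by the vertical average $u$ of $\phi_x$. With $H=1+\eps\zeta$, the Green-Naghdi equations for these two unknowns are
\begin{equation}\label{gn}
\left\lbrace
\begin{array}{l}
\zeta_t+(Hu)_x=0,\\
u_t+\zeta_x+\eps uu_x=\frac{\mu}{3H}\big[H^3(u_{xt}+\eps uu_{xx}-\eps u_x^2)\big]_x.
\end{array}\right.
\end{equation}
The unidirectional models of \cite{CL} form the two-parameter family
\begin{equation}\label{ch}
v_t+v_x+\tfrac32\eps vv_x+\mu(\alpha v_{xxx}+\beta v_{xxt})=\eps\mu(\gamma vv_{xxx}+\delta v_xv_{xx}),\qquad v_{\vert_{t=0}}=u^0,
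\end{equation}
where $\beta<0$, $\vartheta\in\R$ and
$$
\alpha=\beta+\tfrac16,\qquad \gamma=-\tfrac32\beta-\tfrac5{12},\qquad \delta=-\tfrac92\beta-\tfrac{41}{24}+3\vartheta .
$$
The Camassa-Holm (CH) equation corresponds to $(\beta,\vartheta)=(-\frac5{12},\frac1{12})$ and the Degasperis-Procesi (DP) equation to $(-\frac{10}{27},\frac{11}{72})$. The approximate velocity and elevation are
\begin{equation}\label{rec}
u=v+\mu\vartheta(1+2\eps v)v_{xx},\qquad
\zeta=u+\tfrac\eps4u^2+\tfrac\mu6u_{xt}-\eps\mu\big(\tfrac16uu_{xx}+\tfrac5{48}u_x^2\big).
\end{equation}
Let $(\underline\zeta,\underline u)$ be the solution of (\ref{ww}) or of (\ref{gn}) with the same initial value as $(\zeta,u)$, and set
$$
\mathrm{Err}(t)=\vert\underline u-u\vert_{L^\infty([0,t]\times\R)}+\vert\underline\zeta-\zeta\vert_{L^\infty([0,t]\times\R)} .
$$
The main theorem of \cite{CL} states that, if $\eps=O(\sqrt\mu)$, then for \emph{some} $T>0$
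\begin{equation}\label{old}
\mathrm{Err}(t)\le C\mu^2t\qquad(0\le t\le T/\eps).
\end{equation}

\subsection{The gradient catastrophe}

When $\eps\gg\mu$, equation (\ref{ch}) is a small dispersive perturbation of the inviscid Burgers equation. The constant $T$ in (\ref{old}) is smaller than the time at which the Burgers solution develops an infinite slope. Afterwards the Sobolev norms on which the proof of (\ref{old}) rests are no longer uniformly bounded, and Gronwall's lemma only gives exponentially large constants. Let
\begin{equation}\label{tstar}
\nu=\max(\eps,\mu),\qquad t_*=\mu^{1/2}\nu^{-5/2}.
\end{equation}
We assume only that $\eps\le\mu^p$ for some $p>\frac13$. This contains the Camassa-Holm scaling, and $\frac13$ is the exponent at which $t_*$ drops to $1/\eps$. We prove in Theorem \ref{main} that the solutions of (\ref{ww}), (\ref{gn}) and (\ref{ch}) exist up to any multiple of $t_*$ and that, for every $\eta>0$ and $t\ge1/\nu$,
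\begin{equation}\label{new}
\mathrm{Err}(t)\le C\nu^{-\eta}\,t/t_* .
\end{equation}
As in \cite{CL}, the profile $u^0$ is an arbitrary function in a Sobolev space.

For $\eps=\sqrt\mu$ one has $t_*=\eps^{-3/2}$. The error is then $O(\eps^{1/2-\eta})$ on $[0,T/\eps]$ for \emph{every} $T$, and it tends to zero up to times $\eps^{-3/2+2\eta}$. Theorem \ref{sharp} gives the lower bound $\mathrm{Err}(t)\ge c\,t/t_*$ for the CH and DP equations, so that (\ref{old}) does not persist and the exponents in (\ref{tstar}) cannot be improved. The only members of (\ref{ch}) that do better are those with $\beta=\underline\beta$, where
$$
\underline\beta=-\tfrac{19}{60}\ \mbox{ for (\ref{ww})},\qquad \underline\beta=-\tfrac14\ \mbox{ for (\ref{gn})}.
$$
For them $t/t_*$ can be replaced by its square in (\ref{new}).

\subsection{Integrability and long times}

The justifications of scalar models for (\ref{ww}) in \cite{Cr,SW,AL,La,Em,Ba} all concern times $O(1/\eps)$, and they stop before the catastrophe when $\eps\gg\mu$; see also \cite{Du} for internal waves. In the scaling $\eps\sim\mu$, Hong and Jang \cite{HJ} gain a logarithmic factor for the good Boussinesq equation. Melinand and Skoglund Taki \cite{MS} obtain the lifespan $\mu^{1/3}\eps^{-4/3}$ for many scalar models, which exceeds $1/\eps$ when $\eps\ll\mu$.

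We reduce each of the three models to a combination of the third and fifth order KdV flows (\S\ref{red}), and we show that these flows amplify errors almost linearly in time (\S\ref{kdv}). The reduction is a rigorous form of Kodama's transformation \cite{Ko}, applied to water waves in \cite{DGH,Ba}. Its energy estimates follow the modified energy method, and use the holomorphic coordinates, of Harrop-Griffiths, Ifrim and Tataru \cite{HIT}. A bore contains many oscillations, so all constants must depend on uniform norms only. Our uniform bounds are a quantitative version of the Lundina-Marchenko bounds for reflectionless potentials \cite{Ma}, obtained from the trace formulas of \cite{ZF,GS}. The stability estimate starts from Sachs' representation of the linearized flow by squared eigenfunctions \cite{Sa}, which we estimate with the harmonic measure inequality of Carleman and Tsuji \cite{Ts}.

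\section{Reduction of the three models to an integrable equation}\label{red}

\subsection{Scaling and coordinates}

Fix $p\in(\frac13,1)$ and let $0<\eps\le\mu^p$. Put $h=\sqrt{\mu/\nu}$ and $a=\eps/\nu$, so that $a=1$ or $h=1$. Dividing $t$ and $x$ by $h$ and multiplying the unknowns by $a$ turns each model into the same model with $\eps=\mu=\nu$. We work in these variables and write
$$
s=t/h,\qquad \tau=\nu s/6,\qquad\mbox{so that}\qquad t/t_*=\nu^2s=6\nu\tau .
$$
The datum is now $au^0(hx)$. Its derivatives are bounded, but its Sobolev norms have size $X_0=ah^{-1/2}$, and
\begin{equation}\label{iota}
\nu X_0^2\le a^2\nu^\iota,\qquad \iota=\tfrac12(3-1/p)>0 .
\end{equation}
We take $u^0$ in the Schwartz class until the end of the proof of Theorem \ref{main}; constants depend on $u^0$ only through a Sobolev norm. We write $C^j$ for $W^{j,\infty}(\R)$ and $D=-i\partial$. The letter $d$ denotes absolute integers.

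For (\ref{gn}) we use the mass coordinate, in which $\partial=H^{-1}\dx$. With $H^{-1}=1-\nu\rho$, $V=u$ and $\Lambda^2=1-\frac\nu3\partial^2$, the equations become
\begin{equation}\label{mass}
\begin{gathered}
\rho_s+\partial V=0,\qquad V_s+\partial\Pi=0,\\
\Lambda^2\Pi=\tfrac1{2\nu}(H^{-2}-H^{-4})+(1-H^{-4})\Pi+\tfrac23\nu^2H(\partial V)^2 .
\end{gathered}
\end{equation}

For (\ref{ww}) we use the conformal coordinate. Take for a moment units in which depth and gravity equal one. Let $\mathsf Z$ be the trace of the conformal map from a strip onto the fluid, $\mathsf Y=1/\partial\mathsf Z$, and $\mathsf F$ the holomorphic velocity. The boundary conditions read
$$
(\partial_t+b\partial)\mathsf Z=\overline{\mathsf F},\qquad(\partial_t+b\partial)\mathsf F=i-i\cA\mathsf Y,
$$
with $b$ and $\cA$ real. The operator $f\mapsto\im f-i\tanh(D)\re f$ annihilates the traces of holomorphic functions that are real on the bottom. Applying it to the first equation multiplied by $\mathsf Y$, and to the second divided by $\mathsf Y$, gives $b$ and $\cA$. We return to our scaling and set
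$$
\re\mathsf Y=1-\nu\rho,\quad \re\mathsf F=\nu V,\quad \Lambda^2=\frac{\sqrt\nu D}{\tanh(\sqrt\nu D)},\quad\cG=\Lambda^{-2}\partial .
$$
The result is
\begin{equation}\label{conf}
(\partial_s+\nu b\partial)\rho+J\partial V=\nu(1-\nu\rho)\mathcal M,\qquad
(\partial_s+\nu b\partial)V+\cA\,\cG\rho=0,
\end{equation}
where
\begin{align*}
J&=(1-\nu\rho)^2+\nu^3(\cG\rho)^2,\qquad \partial x=(1-\nu\rho)/J,\\
b&=2(1-\nu\rho)V+2\nu\,\partial^{-1}\Lambda^2(V\cG\rho),\\
\mathcal M&=2V\partial\rho-2\Lambda^2(V\cG\rho)-2\nu\,\cG\rho\;\cG\partial V,\\
\cA&=1+\sech^2(\sqrt\nu D)(\partial x-1)+2\nu^3[\cG,V]\partial V .
\end{align*}
Here $\partial^{-1}$ is the primitive vanishing at $-\infty$, and $\partial_s+\nu b\partial$ is the Eulerian derivative $\partial_s+\nu V\dx$. If $\psi$ is the trace of the potential, then
$$
\nu\zeta=\Lambda^{-2}(\partial x-1),\qquad \partial\psi=V\partial x-\nu^2\partial\zeta\,\cG V,\qquad Hu=\Lambda^{-2}\partial\psi .
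$$

In both cases the passage between $(\zeta,u)$ and $(\rho,V)$ is bounded in the $C^j$ norms and tame in the $H^j$ norms, uniformly in $\nu$, with a loss of $d$ derivatives. In one direction this is read on the formulas. In the other it follows, for (\ref{ww}), from the Schauder and $L^2$ estimates in a strip of unit depth, applied to the horizontal derivatives of the stream function and of the imaginary part of the inverse conformal map.

Now expand the multipliers by Taylor's formula and $\Pi$ in a Neumann series. In Eulerian variables, $\zeta_s$ and $u_s$ then have expansions in powers of $\nu$ with tame remainders. The coefficient of $\nu^j$ is a differential polynomial in $(\zeta,u)$ of weight $2j+3$, where each factor counts for two and each derivative for one. Since (\ref{gn}) has precision $O(\mu^2)$ \cite{La}, the two systems agree through order $\nu^2$ except for a linear term, which is fixed by the dispersion relation. We measure the left-going wave by
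\begin{equation}\label{ell}
\ell=\zeta-u-\nu\big(\tfrac14u^2-\tfrac16u_{xx}\big)+\nu^2\big(\tfrac5{12}uu_{xx}+\tfrac{17}{48}u_x^2-(\tfrac1{36}+\tfrac16\underline\beta)\dx^4u\big).
\end{equation}
Substitution shows that the terms of $\ell_s$ that do not contain $\ell$ are of order $\nu^3$. It also gives, up to terms that contain $\ell$ or are of order $\nu^3$,
\begin{equation}\label{ekdv}
u_s+u_x+\nu\big(\tfrac32uu_x+\tfrac16u_{xxx}\big)+\nu^2\big(\tfrac5{12}uu_{xxx}+\tfrac{41}{24}u_xu_{xx}-\tfrac\beta6\dx^5u\big)=0
\end{equation}
with $\beta=\underline\beta$. The function $u$ given by (\ref{ch})-(\ref{rec}) also satisfies (\ref{ekdv}) up to order $\nu^3$, with its own $\beta$. In the rest of this section $\beta$ stands for $\underline\beta$ in the case of the two systems, and $\ell=0$ by convention in the case of (\ref{ch}).

\begin{defi}\label{contr}
Let $m$ be a large absolute integer and $A,T>0$. A solution of (\ref{ww}) or (\ref{gn}) is \emph{controlled} on $[0,s_1]\subset[0,T\nu^{-2}]$ if, on this interval,
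$$
\vert(\zeta,u)\vert_{C^m}\le A,\qquad\vert\ell\vert_{C^m}+\vert\ell_x\vert_2\le\nu,\qquad\vert(\zeta,u)\vert_{H^m}\le\nu^{-1/2}.
$$
A solution of (\ref{ch}) is controlled if $\vert v\vert_{C^m}\le A$.
\end{defi}

In this section constants may depend on $A$ and $T$, and $\nu$ is small.

\subsection{Energy estimates}

\begin{prop}\label{energy}
For every $N$, a controlled solution satisfies $\vert(\zeta,u)\vert_{H^N}\le CX_0$. In the case of (\ref{ch}) the same bound holds for $v$.
\end{prop}

\begin{rema}
The usual energy method gives the growth rate $\nu$, whereas we need $\nu^2$. It is also essential that $m$ does not depend on $N$.
\end{rema}

\begin{proof}
Let $U=(\rho,\Lambda V)$ and $\omega(\xi)=\xi/\Lambda(\xi)$ for the systems. For (\ref{ch}) let $U=v$ and $\omega(\xi)=\xi(1-\alpha\nu\xi^2)/(1-\beta\nu\xi^2)$. It suffices to bound $X=\vert U\vert_{H^N}$ for large $N$. We denote by $R$ any term that is $O(X)$ in $H^N$ and $O(1)$ in $C^{m-d}$, and by $T_{\fp}$ the paradifferential operator with symbol $\fp$ \cite{Me}, with $T_1=\mathrm{Id}$.

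In a bilinear multiplier, $\xi$ denotes the higher and $\xi'$ the lower input frequency. We say that the multiplier belongs to $\cB(\mathsf w)$ if its symbol vanishes when $\xi'=0$ and $\vert\xi\vert$ is large, and if
$$
\vert\partial_\xi^i\partial_{\xi'}^jB\vert\le C_{ij}\,\mathsf w(\xi)\langle\xi\rangle^{-i}\langle\xi'\rangle^{d_{ij}}
$$
with exponents $d_{ij}$ independent of $N$. A dyadic decomposition shows that $B\in\cB(1)$ is bounded with the higher frequency in $H^N$ and the lower one in $C^d$; thus $B(U,U)=R$. We shall use the weight
$$
e(\xi)=\frac{\nu\langle\xi\rangle^2}{1+\nu\langle\xi\rangle^2}.
$$

\noindent
{\bf Step 1.} We put the equations in diagonal form. Both systems can be written
\begin{equation}\label{para}
U_s+\nu T_b\partial U+\begin{pmatrix}0&T_J\\T_{\cA}&0\end{pmatrix}i\omega(D)U=\nu B(U,U)+\nu^2R,\qquad B\in\cB(1).
\end{equation}

For (\ref{mass}) take $b=0$ and $J=1$. We have $\Lambda^2\Pi=\rho+\nu N_2+\nu^2N_3+\nu^3R$, where $N_j$ is $j$-linear in $U$ and is built from the bounded multipliers $\Lambda^{-2}$ and $\sqrt\nu\,\omega(D)$. The last term is harmless because $\sqrt\nu\,\omega$ is bounded. Setting all frequencies but the highest to zero in $N_2$ and $N_3$ defines a real symbol $\cA=1+\nu\rho\,n_1(\sqrt\nu\xi)+\nu^2\rho^2n_2(\sqrt\nu\xi)$ of order zero. The error carries a factor $\sqrt\nu\,\xi'$, which compensates for $\omega$.

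For (\ref{conf}), the symbol of $\mathcal M$, with $V$ at frequency $\xi_1$ and $\rho$ at frequency $\xi_2$, is
$$
2i\xi_2\Lambda^{-2}(\xi_2)\big[\Lambda^2(\xi_2)-\Lambda^2(\xi_1+\xi_2)+\nu\xi_1^2\Lambda^{-2}(\xi_1)\big].
$$
The bracket is $O(\langle\xi_2\rangle)$ and also $O(\sqrt\nu\vert\xi_1\vert)$, and $\sqrt\nu\,\cG$ is bounded, so that $\mathcal M\in\cB(1)$. Next, $J=1-2\nu\rho+\nu^2R$ and $\cA=1+\nu\sech^2(\sqrt\nu D)\rho+\nu^2\Lambda^{-1}R$. Finally $b=2V+\nu b_1$, where
$$
\partial b_1=-2\rho\,\partial V-2\nu\,\cG\rho\;\cG\partial V-\mathcal M,\qquad\vert\Lambda\partial b_1\vert_{H^{N-1}}\le CX .
$$
The function $b_1$ is bounded, because $V\cG\rho-\frac12\partial(V^2)=V\partial(\Lambda^{-2}\rho-V)$ is bounded in $L^1$ by Definition \ref{contr}. Paralinearizing the products in (\ref{conf}) gives (\ref{para}).

Let $U_\pm=\frac12(T_{\sqrt{\cA}}\,\rho\pm T_{\sqrt J}\,\Lambda V)$. The symbolic calculus gives
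\begin{equation}\label{diag}
\partial_sU_\pm\pm i\omega(D)U_\pm+i\nu T_{\fp_\pm}U_\pm=\nu B_\pm(U,U)+\nu^2R,
\end{equation}
with $\fp_\pm=b\xi\pm\nu^{-1}(\sqrt{\cA J}-1)\omega$ and $B_\pm\in\cB(1)$. Equation (\ref{ch}) has this form too, with $U_+=v$, no $U_-$, and $\fp_+=v\xi(\frac32+\gamma\nu\xi^2)/(1-\beta\nu\xi^2)$. We record three facts.
\begin{itemize}
\item One has $U_-=O(\nu)$ in $C^{m-d}$. Hence $\fp_\pm=U_+\,\xi\,n_\pm(\sqrt\nu\xi)+\nu\fp'_\pm$, with $n_\pm$ real, even and of order zero, and $\fp'_\pm$ real and of order one.
\item The symbols of $B_\pm$ are odd, and they depend on $\nu$ only through smooth even functions of $\sqrt\nu(\xi,\xi')$. They therefore differ from their values at $\nu=0$ by elements of $\cB(e)$.
\item When $\nu$ is set to zero in these symbols, the terms quadratic in $U_+$ in the equation for $U_+$ add up to the KdV term $\frac32\nu U_+\partial U_+$. This is read on (\ref{ch}), (\ref{mass}) and (\ref{conf}). The symmetrizer does not contribute, since $(\partial_s+\partial)U_+=O(\nu)$.
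\end{itemize}

\noindent
{\bf Step 2.} We decouple the two equations. The parts of $B_\pm$ in which $U_-$ carries the lower frequency, or a comparable one, are of the form $\nu R$. The coupling terms that remain are $B_+(U_+,U_-)$, restricted to $\vert\xi'\vert\le\vert\xi\vert/4$ with $U_-$ at frequency $\xi$, and $B_-(U_+,U_+)$. We remove them by setting
$$
W_+=U_++\nu C_+(U_+,U_-),\qquad W_-=U_-+\nu C_-(U_+,U_+).
$$
This amounts to dividing their symbols by
$$
\omega(\xi+\xi')+\omega(\xi)-\omega(\xi')\qquad\mbox{and}\qquad\omega(\xi+\xi')+\omega(\xi)+\omega(\xi')
$$
respectively. As $\omega$ is odd and increasing, both have size $\vert\omega(\xi)\vert$ when $\vert\xi'\vert\le\vert\xi\vert/4$. The second is everywhere the product of $\xi+\xi'$ and a smooth function larger than $1/\Lambda(\xi+\xi')$. The symbol to be divided by it is odd and symmetric, so it vanishes when $\xi+\xi'=0$. Thus $C_\pm\in\cB(1/\langle\omega\rangle)$.

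The only new terms that could lose derivatives are of the type
$$
\nu^2\big[T_{\fp_+}C_+(U_+,U_-)-C_+(U_+,T_{\fp_-}U_-)\big].
$$
They are of the form $\nu^2R$, since $\fp_+-\fp_-=O(\omega)$. So $W_\pm$ solves (\ref{diag}) with right-hand side $\nu B_\pm(W_+,W_\pm)+\nu^2R$, and in $B_-$ the higher frequency is carried by $W_-$.

\noindent
{\bf Step 3.} We use a conservation law of KdV. Write $r=W_+$, $w_+=\partial^Nr$ and $w_-=\langle D\rangle^NW_-$. By the three facts above,
$$
r_s+\partial r+\nu\big(\tfrac32r\partial r+\tfrac16\partial^3r\big)=f_1+f_2+f_3,
$$
with
$$
f_1=-i\tilde\omega(D)r,\quad f_2=-i\nu T_r\tilde p(D)r+\nu\tilde B(r,r),\quad f_3=-i\nu^2T_{\fp'_+}r+\nu^2R .
$$
Here $\tilde B\in\cB(e)$, and $\tilde\omega$ and $\tilde p$ are real symbols of sizes $\nu e\vert\xi\vert^3$ and $e\vert\xi\vert$. Hence $f_1,f_2,f_3$ are $O(\nu^2X)$ in $H^{N-5},H^{N-3},H^{N-1}$ respectively, and $O(\nu^2)$ in $C^d$. In particular $\frac d{ds}\vert r\vert_2^2=O(\nu^2X^2)$.

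Let $E=E_2+E_3+\cdots$ be the integral of motion of the left-hand side with $E_2=\vert w_+\vert_2^2$. The term $E_j$ has degree $j$ and contains $2N+4-2j$ derivatives. Distinguishing whether or not $f$ carries one of the two highest frequencies, we get
$$
\vert dE_j(r)f\vert\le CX\vert f\vert_{H^{\max(N+4-2j,0)}}+CX^2\vert f\vert_{C^d}.
$$
So $dE_j(r)f_i=O(\nu^2X^2)$, except possibly in six cases. One of them is $dE_2f_1$, which vanishes. For $j\le4$ the same decomposition gives
$$
dE_j(r)f=\mathrm{const}\,(T_{r^{j-2}}\partial^{N+4-2j}f,w_+)+O\big(X\vert f\vert_{H^{N+3-2j}}+X^2\vert f\vert_{C^d}\big).
$$
Therefore $dE_4f_1$, $dE_3f_2$ and $dE_2f_3$ are of the form $\nu^2(iT_{\fp}w_+,w_+)+O(\nu^2X^2)$ with $\fp$ real and of order one. They are $O(\nu^2X^2)$, because $T_{\fp}-T_{\fp}^*$ is bounded.

The last two, $dE_3f_1$ and $dE_2f_2$, are cubic in $r$. The region where the three frequencies are comparable or bounded contributes $O(\nu^2X^2)$, since $e\le\nu\langle\xi\rangle^2$. Elsewhere we symmetrize in the two high frequencies, which produces the differences $\tilde\omega(\xi+\xi')-\tilde\omega(\xi)-\tilde\omega(\xi')$ and $\tilde p(\xi+\xi')-\tilde p(\xi)$. Treating $\vert w_-\vert_2^2$ in the same way, we obtain
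\begin{equation}\label{cubic}
\frac d{ds}\big(E(r)+\vert w_-\vert_2^2\big)=\nu\sum_\pm\big(B^\pm(r,w_\pm),w_\pm\big)+O(\nu^2X^2),
\end{equation}
where $B^+\in\cB(e)$ and $B^-\in\cB(1)$ are supported where $\vert\xi\vert$ is large and the frequency $\xi'$ of $r$ satisfies $\vert\xi'\vert\le\vert\xi\vert/4$.

\noindent
{\bf Step 4.} We remove these cubic terms. Let
$$
\hat B^\pm=\frac{B^\pm}{i\xi'\Delta_\pm},\qquad\Delta_\pm=\int_0^1\big(1\mp\omega'(\xi+t\xi')\big)\,dt .
$$
In all three models $1-\omega'$ is a symbol of size $e$ with $1-\omega'\ge1-\omega/\xi\ge e/C$ for $\vert\xi\vert\ge1$. For the systems, $\Delta_-\ge1$. Hence $\hat B^\pm(r,\cdot)$ is a paradifferential operator of order zero, uniformly in $\nu$, and its commutator with $T_{\fp_\pm}$ is bounded. Now $r_s+\partial r=O(\nu)$ in $C^d$, and $(\partial_s\pm i\omega(D)+i\nu T_{\fp_\pm})w_\pm=O(\nu X)$ in $L^2$. It follows that
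$$
\frac d{ds}\big(\hat B^\pm(r,w_\pm),w_\pm\big)=-\big(B^\pm(r,w_\pm),w_\pm\big)+O(\nu X^2).
$$
Add $\nu$ times these two forms, and a large multiple of $\vert r\vert_2^2$, to the energy in (\ref{cubic}). The result is comparable to $X^2$ and its derivative is $O(\nu^2X^2)$. Gronwall's lemma ends the proof.
\end{proof}

\subsection{The left-going wave}

\begin{prop}\label{left}
A controlled solution of (\ref{ww}) or (\ref{gn}) satisfies
$$
\vert\ell_x\vert_2\le C\nu^2X_0,\qquad\vert\ell\vert_2\le C\nu^2(1+\tau)X_0,
$$
and therefore, by (\ref{iota}),
\begin{equation}\label{ellinf}
\vert\ell\vert_\infty\le C\nu^2(1+\tau)^{1/2}X_0\le Ca\nu^{1+\iota/2}.
\end{equation}
\end{prop}

\begin{proof}
We write $c$ for numerical constants whose value plays no role. Since $\vert\ell\vert_{C^m}\le\nu$, counting weights gives
$$
(\partial_s-\dx)\ell=(\nu\mathcal L_1+\nu^2\mathcal L_2)\ell+c\nu\ell\ell_x+\nu^3P(u)+\mathcal R,
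$$
with $\vert\mathcal R\vert_{H^2}\le C\nu^3\vert\ell\vert_{H^d}+C\nu^4X_0$. Here $P$ is a differential polynomial, and $\mathcal L_j$ is a differential operator of weight $2j+1$ with coefficients polynomial in $u$ and its derivatives.

The coefficients of $\ell$ itself are combinations of $u_x$, $u_{xxx}$ and $uu_x$, and $(\partial_s-\dx)u=-2u_x+O(\nu)$. These terms therefore disappear from the equation for a suitable $\tilde\ell=(1+c\nu u+c\nu^2u_{xx}+c\nu^2u^2)\ell$. This equation has the same form, with $\mathcal L_j=\mathcal L'_j\dx$. The source $P(u)$ need not be a derivative, so we remove it only after differentiating. The function $f=\tilde\ell_x+\frac12\nu^3P(u)$ solves
$$
(\partial_s-\dx)f=\dx(\nu\mathcal L'_1+\nu^2\mathcal L'_2+c\nu\ell)f+\mathcal R',
$$
where $\mathcal R'$ obeys in $H^1$ the bound given for $\mathcal R$. Integration by parts gives
$$
\frac d{ds}\int f^2=c\nu\int u_xf^2+c\nu^2\int u_xf_x^2+O\big(\nu^2\vert f\vert_2^2+\vert\mathcal R'\vert_2\vert f\vert_2\big).
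$$
Adding $c\nu\int uf^2$ cancels the first integral and changes the constant in front of the second. Adding $c\nu^2\int uf_x^2$ then cancels the second. Call $I$ the corrected energy. The new errors are $O(\nu^2\vert f\vert_2^2+\nu^3\vert f\vert_{H^3}^2+\nu\vert\mathcal R'\vert_{H^1}\vert f\vert_{H^1})$.

By interpolation and Proposition \ref{energy}, $\vert f\vert_{H^d}\le C\nu^{-1/2}\vert f\vert_2+C\nu^3X_0$, and likewise for $\ell_x$. Therefore $\mathcal E=I+\nu^2\vert\tilde\ell\vert_2^2+\nu^4X_0^2$ controls $\vert f\vert_2^2+\vert\ell_x\vert_2^2$, and $\vert\mathcal R'\vert_{H^1}\le C\nu^2\mathcal E^{1/2}$. The equation for $\tilde\ell$, in which the term $c\nu\tilde\ell_{xxx}$ is skew-symmetric, gives
$$
\frac d{ds}\vert\tilde\ell\vert_2\le C\nu\mathcal E^{1/2}.
$$
Hence $\mathcal E'\le C\nu^2\mathcal E$. By (\ref{rec}), $\mathcal E(0)\le C\nu^4X_0^2$, so that $\mathcal E\le C\nu^4X_0^2$ throughout. Integrating the last display gives the bound on $\vert\ell\vert_2$.
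\end{proof}

\subsection{The normal form}

\begin{defi}
We write $f=\OO(\nu^k)$ if, for all $j$ and all $\eta>0$,
$$
\vert f\vert_{C^j}+h^{1/2}\vert f\vert_{H^j}\le C_{j,\eta}\,a\,\nu^{k-\eta}.
$$
\end{defi}

Interpolation with Proposition \ref{energy} shows that a controlled solution satisfies $(\zeta,u)=\OO(1)$ and $\ell=\OO(\nu)$. From now on we use the time $\tau$ and the frame moving at speed one, and we set $q=-\frac32u$. Let
$$
K_3(q)=-q_{xxx}+6qq_x,\qquad K_5(q)=\dx^5q-10qq_{xxx}-20q_xq_{xx}+30q^2q_x .
$$

\begin{prop}\label{normal}
For a controlled solution there are a change of variable $y(\tau,x)$ and a function $w(\tau,y)$ such that
\begin{gather*}
w(\tau,y(\tau,x))=q+\nu(c_1q^2+c_2q_{xx})-\tfrac34\ell+\OO(\nu^2),\\
y_x=1-\nu c_3q+\OO(\nu^2),\qquad y_\tau=\nu c_3(q_{xx}-3q^2)+c_4\ell+\OO(\nu^2),
\end{gather*}
and
\begin{equation}\label{nf}
w_\tau=K_3(w)+\nu\beta K_5(w)+\OO(\nu^2).
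\end{equation}
Here $c_1=\frac5{18}-\frac{10}3\beta$, $c_2=\frac56\beta-\frac{41}{72}$, $c_3=-\frac59-\frac{10}3\beta$, and $c_4$ is a constant.
\end{prop}

\begin{proof}
Up to $\OO(\nu^3)$, the terms omitted on the right of (\ref{ekdv}) are $-\ell_x$ and $\nu$ times a combination of $\ell_{xxx}$, $u\ell_x$ and $u_x\ell$. Since $(\partial_s+\dx)\ell=2\ell_x+\nu\mathcal L_1\ell+\OO(\nu^3)$, all of them but the last are removed by adding to $u$ a term $\frac12\ell+\nu(c\ell_{xx}+c'u\ell)$. We obtain $\tilde q=q-\frac34\ell+\OO(\nu^2)$ with
$$
\tilde q_\tau=K_3(\tilde q)+\nu\big(\beta\dx^5\tilde q+\tfrac53\tilde q\tilde q_{xxx}+\tfrac{41}6\tilde q_x\tilde q_{xx}\big)+c_4\ell\tilde q_x+\OO(\nu^2).
$$

Both systems have two exact potentials. The first is $\Xi$, with $\Xi_x=\zeta$ and $\Xi_s=-Hu$. The second is $\psi$, defined for (\ref{gn}) by
$$
\psi_x=u-\tfrac\nu{3H}(H^3u_x)_x,\qquad\psi_s=-\zeta-\nu u\psi_x+\tfrac\nu2u^2+\tfrac{\nu^2}2H^2u_x^2 .
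$$
The $x$-derivatives of both are $u+\OO(\nu)$. By (\ref{ell}), their derivatives along $\partial_s+\dx$ are $\pm\ell-\nu(\frac34u^2+\frac16u_{xx})+\OO(\nu^2)$, with opposite signs. Some linear combination $M$ of them thus satisfies
$$
M_x=c_3q+\OO(\nu),\qquad M_\tau=c_3(3q^2-q_{xx})-c_4\ell/\nu+\OO(\nu).
$$
For (\ref{ch}), which is a conservation law, take a multiple of the potential of $v$.

Put $y=x-\nu M$ and $w(\tau,y)=\tilde q+\nu(c_1\tilde q^2+c_2\tilde q_{xx})$. By the chain rule the term $c_4\ell\tilde q_x$ cancels, and the coefficient of $\nu$ is increased by
$$
6c_1(w_yw_{yy}-w^2w_y)+12c_2w_yw_{yy}+3c_3(ww_{yyy}+w_yw_{yy}-w^2w_y).
$$
With the stated constants the sum is $\beta K_5(w)$.
\end{proof}

\section{Mathematical analysis of the integrable equation}\label{kdv}

Let $\Phi_\tau$ be the flow of $q_\tau=K_3(q)+\varkappa K_5(q)$, with $\vert\varkappa\vert\le1$. We use the following classical facts \cite{GGKM,Po,Sa}. The flows of $K_3$ and $K_5$ are global on the Schwartz class, commute, and depend smoothly on the data. With $L=-\dx^2+q$, the equation is the compatibility condition of
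\begin{equation}\label{lax}
L\psi=\lambda\psi,\qquad\psi_\tau=\mathsf A\psi_x-\tfrac12\mathsf A_x\psi,
\end{equation}
where $\mathsf A=2q+4\lambda+\varkappa(16\lambda^2+8\lambda q+6q^2-2q_{xx})$. The eigenvalues of $L$ and the modulus of its reflection coefficient $\mathsf R(k)$ are conserved. Products of two solutions of (\ref{lax}) solve the adjoint of the linearized equation.

We write $\lambda=k^2$ with $\im k\ge0$. We denote by $\psi_\pm$ the solutions of (\ref{lax}) that decay at $\pm\infty$, normalized so that $g=\psi_+\psi_-$ is the diagonal of the Green function.

\subsection{Uniform bounds}

Let $\mathsf a(k)$ be the inverse of the transmission coefficient, so that $\vert\mathsf a\vert^{-2}=1-\vert\mathsf R\vert^2$ on $\R$. Put $\varrho(\lambda)=\frac1\pi\sqrt\lambda\log\vert\mathsf a(\sqrt\lambda)\vert$ for $\lambda>0$. For $\lambda<0$, let $\varrho(\lambda)$ be $\sqrt{-\lambda}$ times the number of eigenvalues below $\lambda$. Then $\varrho\ge0$, and by \cite{ZF}
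\begin{equation}\label{zf}
\int\frac{\varrho(\lambda')\,d\lambda'}{\lambda'-\lambda}=ik\log\mathsf a(k)+\frac12\int q .
\end{equation}
The moment $\int\lambda^j\varrho$ is the polynomial integral of motion at the level of $H^j$. Fix $n\ge2$ and a smooth cutoff $0\le\chi\le1$ equal to one on $[-\lambda_0,\lambda_0]$, and define the conserved quantity
$$
F(q)=\int(1-\chi(\lambda))\lambda^{2n}\varrho(\lambda)\,d\lambda .
$$

\begin{prop}\label{bounds}
Let $q$ be a real Schwartz function.
\begin{itemize}
\item[(i)] One has $\vert dF(q)f\vert\le C\vert q\vert_{H^{4n}}\vert f\vert_2$, where $C$ depends on $q$ only through $\vert q\vert_\infty$.
\item[(ii)] The norm $\vert q\vert_{C^{2n-2}}$ is bounded in terms of $F(q)$, $n$ and $\chi$.
\item[(iii)] If $\vert q\vert_{C^{4n}}+\vert q\vert_{H^{4n}}\vert q_x\vert_{H^{4n}}\le A_0$ and $\lambda_0$ is large in terms of $A_0$, then $F(q)$ is bounded in terms of $A_0$, $n$ and $\chi$.
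\end{itemize}
\end{prop}

\begin{rema}
For the datum $u^0(hx)$ the polynomial integrals have size $1/h$, whereas $F$ is bounded by (iii). By (ii), the solution and its derivatives are then bounded for all times, uniformly in $h$.
\end{rema}

\begin{proof}
(i) The gradient of $\int\lambda^{2n}\varrho$ is a differential polynomial of order $4n$, and the Gagliardo-Nirenberg inequalities bound it in $L^2$. The function (\ref{zf}) is $ik$ times the logarithm of a renormalized perturbation determinant (cf.\ \cite{KVZ}). Its derivative in the direction $f$ is
$$
-ik\operatorname{tr}\big(f(L-\lambda)^{-1}q(-\dx^2-\lambda)^{-1}\big).
$$
Hilbert-Schmidt estimates bound this by $C\vert\im\lambda\vert^{-3}\vert q\vert_2\vert f\vert_2$ for bounded $\lambda$. Integration against $\bar\partial$ of an almost analytic extension of $\chi\lambda^{2n}$ gives the bound for $\int\chi\lambda^{2n}\varrho$.

(ii) Since $\varrho\ge\sqrt{-\lambda}$ between the lowest eigenvalue and zero, $F$ bounds the spectrum from below. Let $\theta(x,\lambda)=\frac1\pi\arg(-2ik\,g(x,\lambda+i0))$. Then $\vert\theta\vert\le1$, and $\theta=0$ below the spectrum. For $\lambda>0$ we have $-2ikg=\vert f_+\vert^2+\mathsf Rf_+^2$, where $f_+$ is the Jost solution. Hence $\theta^2\le\vert\mathsf R\vert^2\le2\log\vert\mathsf a\vert$. By the Cauchy-Schwarz inequality, the moments $\int\lambda^j\theta\,d\lambda$ with $j<n$ are bounded in terms of $F$, uniformly in $x$.

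These moments are the coefficients of the expansion of $-\log(-2ikg)$ in powers of $1/\lambda$ \cite{GS}. The $j$-th is a nonzero multiple of $\dx^{2j}q$ plus a polynomial in $q,\dots,\dx^{2j-2}q$. We conclude by induction on $j$, bounding the odd derivatives by interpolation.

(iii) Cutting off smoothly the frequencies larger than one changes $q$ by $O(\vert q_x\vert_2)$ in $L^2$. By (i) we may therefore assume that $\widehat q$ is supported in $[-2,2]$. There is no spectrum below $-\vert q\vert_\infty$, so it suffices to show that $\vert\mathsf R(k)\vert\le Ck^{-4n}$ for large real $k$.

Let $\chi_0$ be a cutoff supported in $[-1,1]$ and equal to one on $[-\frac12,\frac12]$. The kernel of $\chi_0(D/k)(2ik+\dx)^{-1}$ has $L^1$ norm $O(1/k)$. The equation
$$
\mathsf p=\chi_0(D/k)(2ik+\dx)^{-1}(q-\mathsf p^2)
$$
can thus be solved by contraction, and each of the three norms in the hypothesis is $O(1/k)$ times as large for $\mathsf p$ as for $q$. The function $ik+\mathsf p$ solves the Riccati equation $m'+m^2=q-k^2$ with the error $(1-\chi_0(D/k))\mathsf p^2$. The $L^1$ norm of this error is at most $Ck^{-4n}\vert\mathsf p\vert_{H^{4n}}\vert\mathsf p_x\vert_{H^{4n}}\le Ck^{-4n}$.

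The Riccati flow is an isometry of the hyperbolic half-plane. The hyperbolic distance from $ik+\mathsf p$ to $f_+'/f_+$, which vanishes at $+\infty$, is therefore $O(k^{-4n})$ everywhere. At $-\infty$ it tends to $2\operatorname{artanh}\vert\mathsf R(k)\vert$.
\end{proof}

\subsection{Stability}

We need a fact from function theory. For $\lambda_1\in\mathbb C$, let $Q_\pm$ be holomorphic and bounded by $e^{C/\sigma}$ on the disc $\vert\lambda-\lambda_1\vert\le1$. Given $\mathsf m\ge1$, let $\theta(t)$ be the angular measure of the part of the circle $\vert\lambda-\lambda_1\vert=t$ on which both $\vert Q_\pm\vert$ exceed $\mathsf m$.

\begin{prop}\label{tracts}
If $0<r\le1$ and $\int_r^1\theta(t)\,dt/t\le C$, then one of the functions $\vert Q_\pm\vert$ is at most $\mathsf m\,e^{C'r/\sigma}$ on the whole disc $\vert\lambda-\lambda_1\vert\le r$, where $C'$ depends only on $C$.
\end{prop}

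\begin{proof}
We may assume $r\le\frac18$. Let $\theta_\pm(t)$ be the angular measure of $\{\vert Q_\pm\vert>\mathsf m\}$ on the circle of radius $t$, counted as $\infty$ if this set is the whole circle. Tsuji's inequality \cite{Ts} gives
$$
\max_{\vert\lambda-\lambda_1\vert\le r}\log^+\frac{\vert Q_\pm\vert}{\mathsf m}\le\frac C\sigma\exp\Big(-\pi\int_{2r}^{1/2}\frac{dt}{t\,\theta_\pm(t)}\Big).
$$
In all cases $\pi/\theta_++\pi/\theta_-\ge2-\theta$. The product of the two maxima is thus at most $Cr^2/\sigma^2$.
\end{proof}

For an integer $j_0$, let $\vert f\vert_*$ be the supremum of $\vert\int f\phi\vert$ over the smooth $\phi$ that are supported in an interval of length one and satisfy $\vert\phi\vert_{C^{j_0}}\le1$.

\begin{prop}\label{linear}
For every $\eta>0$ there is $j_0$ with the following property. Let $q(\tau)=\Phi_\tau q_0$ be a Schwartz solution with $\vert q\vert_{C^{j_0}}\le A_0$ on $[0,\tau_1]$. Let $\dot q$ solve the linearized equation with $\dot q(0)=f+\varphi\,\dx q_0$, where $f$ is a Schwartz function and $\varphi'$ is bounded with all its derivatives. Then
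$$
\vert\dot q(\tau_1)-\varphi\,\dx q(\tau_1)\vert_*\le C(A_0,\eta)\,(1+\tau_1)^{1+\eta}\big(\vert f\vert_\infty+\vert\varphi'\vert_{C^2}\big).
$$
\end{prop}

\begin{proof}
By translation we may test against $\phi$ supported in $[0,1]$. Since $q_x$ solves the linearized equation, we may also assume $\varphi(0)=0$. Set
$$
\sT=2+\tau_1,\qquad\sE=C_0\sT^\eta,\qquad\sigma=\sE^{-3}\sT^{-1},
$$
with $C_0$ large. In this proof $\lesssim$ denotes an inequality up to a factor $C\sE^d\log^d\sT$. Such factors are absorbed at the end by changing $\eta$.

\noindent
{\bf Step 1.} We solve the adjoint equation. Let $P_\pm=\psi_\pm(\tau,y)\psi_\mp(\tau_1,x)$, $g_1=g(\tau_1,x)$ and $g_2=g(\tau,y)$. The difference $S=P_+-P_-$ is, up to sign, an entry of the transfer matrix of (\ref{lax}). It is therefore entire in $\lambda$, and
\begin{equation}\label{id}
P_+P_-=g_1g_2,\qquad P_+^2+P_-^2=S^2+2g_1g_2 .
\end{equation}
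Let $\cC$ be the positively oriented boundary of the region
$$
\re\lambda>-\sE,\qquad\vert\im\lambda\vert<\sT^{-1}\max(\sE,\re\lambda)^{-3},
$$
and define
$$
z^j_\pm(\tau,y)=\pm\frac1{\pi i}\int_{\cC}\lambda^j\int\phi'(x)P_\pm^2\,dx\,d\lambda\qquad(j=0,1).
$$

For the qualitative statements of this step we use that the Jost solutions equal $e^{\pm ikx}(1+O(1/k))$, together with their derivatives, as $k\to\infty$ in the closed upper half-plane. The inner integral then decays faster than any power of $\lambda$ on $\cC$. So $z^j_\pm$ is smooth, decays rapidly as $y\to\pm\infty$, and solves the adjoint equation. The function $S$ is bounded inside $\cC$, and $g_2\int\phi'g_1\,dx$ is holomorphic and $O(\vert\lambda\vert^{-3/2})$ outside $\cC$. By (\ref{id}) and Cauchy's theorem, $z^0_+=z^0_-=:z$.

At $\tau=\tau_1$ we apply (\ref{id}) on $x>y$ only. This shows that $\int\phi'P_+^2dx$ is the sum of an entire function, bounded inside $\cC$, and of a function equal to $\phi(y)/(2\lambda)+O(\vert\lambda\vert^{-3/2})$ outside $\cC$. Hence $z(\tau_1)=\phi$, and $\int\phi\,\dot q(\tau_1)=\int z(0)\dot q(0)$.

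The equation $L\psi=\lambda\psi$ gives $q_yz=-\partial_y(\frac12z_{yy}-2qz+2z^1_\pm)$, so that
$$
\int\varphi\,q_yz=\int\big(\tfrac12\varphi'''-2q\varphi'\big)z+2\sum_\pm\int_{\pm y>0}\varphi'z^1_\pm .
$$
It is therefore enough to prove that
\begin{equation}\label{goal}
\int_0^\infty\vert z^j_+(0,y)\vert\,dy\lesssim\sT .
\end{equation}
The half-line $y<0$ is treated in the same way, and the factor $\lambda^j$ plays no role, so we omit it. From now on $\tau=0$ in $P_\pm$ and $g_2$.

\noindent
{\bf Step 2.} We estimate the high energies. On the part $\re\lambda\ge\sE$ of $\cC$ we have $\vert\im\lambda\vert\ge\vert\lambda\vert^{-3-1/\eta}$. If $j_0$ is large, the WKB parametrix of $L-\lambda$ has an error smaller than any prescribed power of $1/\vert\lambda\vert$, while the resolvent has norm at most $1/\vert\im\lambda\vert$. So $g$ agrees with its formal expansion $\frac i{2k}(1+\sum\mathsf g_l\lambda^{-l})$ to any prescribed order, with any prescribed number of derivatives. The $\mathsf g_l$ are real and bounded. Hence $\re(1/g)$ is comparable to $\im k$, and $\tau_1\re(\mathsf A/g)=O(1)$. By (\ref{lax}),
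$$
P_\pm^2=g_1g_2\exp\Big(\mp\int_x^y\frac{dy'}{g(0,y')}\pm\int_0^{\tau_1}\frac{\mathsf A}g(\tau,x)\,d\tau\Big),
$$
and the $x$-derivative of the exponent is $\pm1/g_1$. Each integration by parts in $x$ thus gains a factor $1/\vert k\vert$, while the integration in $y$ costs $1/\im k$. This part of $\cC$ contributes $O(1)$ to (\ref{goal}). We call $\cC_0$ the remaining part.

\noindent
{\bf Step 3.} We estimate the far field. Let $\lambda\in\cC_0$ and $\mathsf h(y)=1+\tanh(C\sqrt{\sE}\,y)$. Here $C$ is so large that $\mathsf h$ decays at $-\infty$ faster than the squares of the solutions of $L\psi=\lambda\psi$ can grow. The second equation of (\ref{lax}) can be written $\psi_\tau=\mathcal P\psi$, with $\mathcal P$ skew-adjoint and of order five. Using the first equation to remove derivatives, we get
$$
\vert([\mathsf h,\mathcal P]\psi_+,\psi_+)\vert\le C_1\sE^2\int\mathsf h'\vert\psi_+\vert^2,
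$$
and the same for the translates of $\mathsf h$. So $\int\mathsf h(y-x-C_1\sE^2(\tau_1-\tau))\vert\psi_+(\tau,y)\vert^2dy$ increases with $\tau$. With $Y=1+C_1\sE^2\sT$, it follows that
$$
\int_Y^\infty\vert P_+\vert^2dy\lesssim\vert\psi_-(\tau_1,x)\vert^2\int_x^\infty\vert\psi_+(\tau_1,y)\vert^2dy\le\frac{\im g_1}{\im\lambda}.
$$
The integral of the right-hand side over $\cC_0$ is $\lesssim\sT$. It remains to show that, for fixed $x\in[0,1]$,
\begin{equation}\label{near}
\int_0^Y\Big\vert\int_{\cC_0}P_+^2\,d\lambda\Big\vert\,dy\lesssim\sT .
\end{equation}
In this range $P_+$ may be exponentially large.

\noindent
{\bf Step 4.} We remove the singularities of $P_\pm$. Let $\mathbf c(y,\lambda)$ be the first row of the transfer matrix from $(\tau_1,x)$ to $(0,y)$. Let $\mathsf M$ be the Weyl matrix of $L(\tau_1)$ at $x$, and $d\Sigma$ its matrix measure. Up to entire functions, $P_\pm$ equals $\mathbf c\mathsf Me_1$, and the Green function of $L(0)$ equals $\mathbf c(y)\mathsf M\mathbf c(y')^T$. In particular $d\Sigma$ is the spectral matrix of $L(0)$ in the basis $\mathbf c$. Put
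$$
G=\int_{\vert\lambda'\vert\le\sE+3}\frac{\mathbf c(y,\lambda')\,d\Sigma(\lambda')e_1}{\lambda'-\lambda},\qquad Q_\pm=P_\pm-G,\qquad\Theta=\vert G\vert+\min_\pm\vert P_\pm\vert .
$$
On the rectangle $\vert\re\lambda\vert\le\sE+1$, $\vert\im\lambda\vert\le2$, the functions $Q_\pm$ are holomorphic and $S=Q_+-Q_-$. Gronwall's lemma for the transfer matrix gives $\vert Q_\pm\vert\le e^{C/\sigma}$ for $0\le y\le Y$. By (\ref{id}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{crude}
\min_\pm\vert Q_\pm\vert\le\Theta\lesssim1/\vert\im\lambda\vert .
\end{equation}

We also need an integrated bound. Parseval's identity gives $\int\vert G\vert^2dy\le\im g_1/\im\lambda$. Next, let $\mathcal N_+=\int_y^\infty\vert\psi_+\vert^2$ and $\mathcal N_-=\int_{-\infty}^y\vert\psi_-\vert^2$ at time zero. With $m_\pm=\psi_\pm'/\psi_\pm$, we have
$$
\mathcal N_+\mathcal N_-=\frac{\vert\im m_+\im m_-\vert}{\vert m_+-m_-\vert^2(\im\lambda)^2}\le\frac1{4(\im\lambda)^2}.
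$$
Split the line at the point where $\int_y^\infty\vert P_+\vert^2=\int_{-\infty}^y\vert P_-\vert^2$. This yields $\int\min\vert P_\pm\vert^2dy\le\vert g_1\vert/\vert\im\lambda\vert$. Since $g_1$ is the Cauchy transform of a spectral measure, we conclude that
\begin{equation}\label{theta}
\int_{-\sE-1}^{\sE+1}\int_\R\Theta^2\,dy\,d\re\lambda\lesssim\frac{\log(4/\vert\im\lambda\vert)}{\vert\im\lambda\vert}.
\end{equation}

\noindent
{\bf Step 5.} We choose between $P_+$ and $P_-$. Divide $[-\sE,\sE]$ into intervals $I$ of length between $\sigma/2$ and $\sigma$, with centers $\lambda_I$, and put
$$
\mathsf m_I^2=1+\sigma^{-1/2}\iint_{\vert\lambda-\lambda_I\vert\le1}\frac{\Theta^2\,\vert\im\lambda\vert}{(\sigma+\vert\lambda-\lambda_I\vert)^{5/2}} .
$$
By (\ref{theta}), $\int_0^Y\sum_I\sigma\mathsf m_I^2\,dy\lesssim\sT$.

On a subset of angular measure $\theta$ of the circle $\vert\lambda-\lambda_I\vert=t$, the integral of $\vert\im\lambda\vert$ is at least $t^2\theta^2/C$. The function $\theta(t)$ of Proposition \ref{tracts}, for the threshold $\mathsf m_I$, therefore satisfies $\int_\sigma^1\theta^2t^{-1/2}dt\le C\sigma^{1/2}$. By the Cauchy-Schwarz inequality $\int_\sigma^1\theta\,dt/t\le C$. We can thus give each $I$ a sign, depending on $y$, such that $\vert Q_\pm\vert\le C\mathsf m_I$ on $\vert\lambda-\lambda_I\vert\le2\sigma$ for that sign.

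Over the intervals of sign $-$ we substitute $P_+^2=S^2+2g_1g_2-P_-^2$. By Cauchy's theorem, the integral of $S^2$ over a maximal run of such intervals reduces to vertical segments of length $2\sigma$ at its ends. Between two intervals $I,I'$ of opposite signs, $\vert S\vert\le C(\mathsf m_I+\mathsf m_{I'})$. On the segment $\re\lambda=\sE$ we have $\vert S\vert\le C$. Indeed, by the formula of Step 2 this bound holds for $\vert\re\lambda-\sE\vert\le1$, $\vert\im\lambda\vert=\sigma$, and the short sides of this rectangle have harmonic measure $O(e^{-1/\sigma})$.

Let $\mathsf u=\log\vert P_+/P_-\vert$. Let $\chi_1$ be a smooth function with values in $[0,1]$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Wherever $\chi_1(\mathsf u)$ differs on $\cC_0$ from the indicator function of the intervals of sign $-$, both $\vert P_\pm\vert$ are at most $C(\mathsf m_I+\Theta)$. Altogether,
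$$
\int_{\cC_0}P_+^2\,d\lambda=2\int_{\cC_1}\chi_1(\mathsf u)g_1g_2\,d\lambda+O\Big(\sum_I\sigma\mathsf m_I^2+\int_{\cC_1}\Theta^2\vert d\lambda\vert+\sE^d\Big),
$$
where $\cC_1$ is the horizontal part of $\cC_0$. The error term is acceptable in (\ref{near}).

\noindent
{\bf Step 6.} We estimate the last integral. We claim that
\begin{equation}\label{grad}
\vert\nabla\mathsf u(\lambda_1)\vert\lesssim\sT\qquad\mbox{if }\ \vert\mathsf u(\lambda_1)\vert\le1,\quad\vert\re\lambda_1\vert\le\sE,\quad\sigma\le\vert\im\lambda_1\vert\le1 .
\end{equation}
By (\ref{crude}) there is a threshold $\mathsf m\lesssim\sigma^{-2}$ that both $\vert Q_\pm\vert$ exceed only in the strip $\vert\im\lambda\vert\le\sigma^2$. For circles centered at $\lambda_1$ this gives $\theta(t)\le C\sigma t^{-1/2}$, so Proposition \ref{tracts} applies with $r=\frac12\vert\im\lambda_1\vert$. Now $\pm\mathsf u=2\log\vert P_\pm\vert-\log\vert g_1g_2\vert$ and $\vert g_i\vert\ge\vert\im g_i\vert\gtrsim\vert\im\lambda\vert$. Hence one of the harmonic functions $\pm\mathsf u$ is at most $Cr/\sigma+C\log(1/\sigma)$ on the disc of radius $r$. Harnack's inequality gives (\ref{grad}).

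Apply Stokes' formula to $\chi_1(\mathsf u)g_1g_2$ on $\{\vert\re\lambda\vert\le\sE,\ \sigma\le\vert\im\lambda\vert\le1\}$. On the sides other than $\cC_1$ we have $\vert g_1g_2\vert\lesssim1$, by Step 2 when $\re\lambda=\sE$. On the support of $\nabla\chi_1(\mathsf u)$ we have $\vert g_1g_2\vert\le C\Theta^2$. Therefore
$$
\Big\vert\int_{\cC_1}\chi_1(\mathsf u)g_1g_2\,d\lambda\Big\vert\lesssim1+\sT\iint\Theta^2 .
$$
Integrating in $y$ and using (\ref{theta}) gives (\ref{near}).
\end{proof}

\section{Rigorous justification and optimality}

\subsection{Justification of the unidirectional approximations}

The two theorems of this section are stated in the original variables of (\ref{ww})-(\ref{rec}), with $\nu$ and $t_*$ given by (\ref{tstar}).

\begin{theo}\label{main}
Let $p\in(\frac13,1)$, $\eta>0$, $T>0$, $\beta<0$ and $\vartheta\in\R$. There is $N$ such that, for every $u^0\in H^N(\R)$, there are $\mu_0>0$ and $C>0$ for which the following holds whenever $0<\mu\le\mu_0$ and $0<\eps\le\mu^p$.
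\begin{itemize}
\item The approximation $(\zeta,u)$ given by (\ref{ch})-(\ref{rec}) exists on $[0,Tt_*]$. So does the solution $(\underline\zeta,\underline u)$ of (\ref{ww}), or of (\ref{gn}), with the same initial value. These functions are bounded by $C$, and their $x$-derivatives by $C\sqrt{\nu/\mu}$.
\item For $1/\nu\le t\le Tt_*$, one has
$$
\mathrm{Err}(t)\le C\nu^{-\eta}\,\frac t{t_*}.
$$
\item If $\beta=\underline\beta$ then, for the same times, $\mathrm{Err}(t)\le C\nu^{-\eta}(t/t_*)^2$.
\end{itemize}
\end{theo}

\begin{rema}
{\bf i.} Since $\mathrm{Err}(t)$ is a supremum over $[0,t]$, the times before $1/\nu$ are covered as well.\\
{\bf ii.} The physical slope $\eps\sqrt\mu\,\underline\zeta_x$ remains $O(\eps\sqrt\nu)$. For a fixed profile $u^0$ and small $\mu$, neither the water wave nor the solution of (\ref{ch}) breaks on $[0,Tt_*]$.\\
{\bf iii.} The proof of the first error estimate also applies to the KdV equation, for which $w=q$ and $y=x$.
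\end{rema}

\begin{proof}
We use the scaled variables of \S\ref{red}. The exponent $\eta$ may change from line to line and can be taken arbitrarily small. We choose $j_0$, then $n\ge m$, and then $N$, large in terms of it.

\noindent
{\bf Step 1.} We prove existence. Smooth solutions of the three models exist locally and are unique. They can be continued as long as a fixed Sobolev norm stays bounded and the depth and the Taylor coefficient stay close to one \cite{AL,La,CL}. By Proposition \ref{energy}, it suffices to improve the bounds of Definition \ref{contr} for a suitable $A$. The last two are improved by (\ref{iota}), Propositions \ref{energy} and \ref{left}, and interpolation.

For the first, let $w$ be given by Proposition \ref{normal}. Its initial value is a Schwartz function. It is $O(1)$ in $C^{4n}$ and $O(h^{-1/2})$ in $H^{4n}$, and its derivative is $O(h^{1/2})$ in $H^{4n}$. So $F(w(0))$ is bounded independently of $A$. We may treat $w(\tau)$ as a Schwartz function, by cutting off $w(\tau)-w(0)$ at a distance that we let tend to infinity. By (\ref{nf}), (\ref{iota}) and Proposition \ref{bounds}(i),
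$$
\vert F(w(\tau))-F(w(0))\vert\le C\nu^{2-\eta}\tau X_0^2\le C\nu^{\iota-\eta}\le1 .
$$
Proposition \ref{bounds}(ii) now bounds $\vert w\vert_{C^m}$ independently of $A$. The functions $\zeta$, $u$ and $v$ are equal to $-\frac23w\circ y+\OO(\nu)$, and $y_x=1+\OO(\nu)$. This improves the first bound if $A$ is large. Together with Proposition \ref{energy} when $h=1$, it gives the first point of the theorem.

\noindent
{\bf Step 2.} We compare $w$ with an exact solution. Let $f=\OO(\nu^2)$ be the residual in (\ref{nf}). Then
$$
w(\tau)-\Phi_\tau w(0)=\int_0^\tau d\Phi_{\tau-\tau'}(w(\tau'))f(\tau')\,d\tau' .
$$
The flows issued from the $w(\tau')$ are bounded in $C^{2n-2}$, because $F$ is conserved. When $h=1$ they are $O(a)$, by the polynomial conservation laws. Proposition \ref{linear} bounds the integral by $Ca\nu^{2-\eta}(1+\tau)^2$ in the norm $\vert\cdot\vert_*$. By interpolation with $C^{2n-2}$, the same bound holds in $C^2$.

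Fix $\tau_1\ge1/(6h)$, which corresponds to $t\ge1/\nu$, and let $\tau\le\tau_1$. Until the end of the proof, $O(\cdot)$ includes a factor $a\nu^{-\eta}$ and refers to the $C^2$ norm. By (\ref{ellinf}), $\ell=O(\nu^2\tau_1)$. Define $\mathcal Q$ and $x'$ by
$$
\mathcal Q(\tau,x)=(\Phi_\tau w(0))(y(0,x)),\qquad y(0,x')=y(\tau,x).
$$
Proposition \ref{normal} gives
\begin{equation}\label{repr}
q+\nu(c_1q^2+c_2q_{xx})=\mathcal Q(\tau,x')+O(\nu^2\tau_1^2),\qquad x'-x=O(\nu\tau_1).
\end{equation}

\noindent
{\bf Step 3.} We compare two exact solutions. Let $(w_0,y_0)$ and $(w_1,y_1)$ be the initial values of $(w,y)$ for the two models. For $0\le\theta\le1$, define $y_\theta$ and $w_\theta\circ y_\theta$ by linear interpolation. Proposition \ref{bounds}(iii) applies to each $w_\theta$, and
$$
\partial_\theta w_\theta=(w_1\circ y_1-w_0\circ y_0)\circ y_\theta^{-1}+\varphi\,w_\theta',\qquad\varphi=(y_0-y_1)\circ y_\theta^{-1}.
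$$
The $\theta$-derivative of $(\Phi_\tau w_\theta)\circ y_\theta$ is exactly the quantity estimated in Proposition \ref{linear}, composed with $y_\theta$. Hence
\begin{multline}\label{comp}
\vert(\Phi_\tau w_1)\circ y_1-(\Phi_\tau w_0)\circ y_0\vert_*\\
\le C(1+\tau)^{1+\eta}\big(\vert w_1\circ y_1-w_0\circ y_0\vert_\infty+\vert y_1'-y_0'\vert_{C^2}\big).
\end{multline}
The right-hand side is $O(\nu\tau_1)$, and interpolation again gives the same bound in $C^2$.

The flows attached to the two models differ by the flow of $K_5$ over the time $\nu(\beta-\underline\beta)\tau$. By the uniform bounds, this changes the solution by $O(\nu\tau_1)$. With (\ref{repr}), (\ref{rec}) and (\ref{ell}), we obtain
\begin{equation}\label{first}
\underline u-u=O(\nu\tau_1),\qquad\underline\zeta-\zeta=O(\nu\tau_1).
\end{equation}
This is the second point.

\noindent
{\bf Step 4.} Let $\beta=\underline\beta$. The two flows and the constants $c_1,c_2,c_3$ then coincide, and the right-hand side of (\ref{comp}) is $O(\nu^2\tau_1)$. By Proposition \ref{normal} and (\ref{first}), the difference of the two functions $y$ has $x$-derivative $O(\nu^2)$ at time zero and $\tau$-derivative $O(\nu^2\tau_1)$. So the two points $x'$ differ by $O(\nu^2\tau_1^2)$. Subtract the two identities (\ref{repr}), and use (\ref{first}) in the terms that carry a factor $\nu$. This gives the third point for $u$, and (\ref{rec}) and (\ref{ell}) give it for $\zeta$.

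All constants depend on $u^0$ only through $\vert u^0\vert_{H^N}$. The general case thus follows from the Schwartz case by approximation, compactness and uniqueness.
\end{proof}

\subsection{Optimality of the error estimate}

We now show that the first crest of the bore travels at the wrong speed unless $\beta=\underline\beta$.

\begin{theo}\label{sharp}
Let $\eps=\mu^p$ with $p\in(\frac13,1)$, let $\beta<0$ with $\beta\ne\underline\beta$, and let $\eta>0$. Let $u^0$ be smooth, compactly supported, even, and nonincreasing on $\R^+$, with $(u^0)''(0)<0$. Then there is $c>0$ such that, for $\mu$ small,
$$
\mathrm{Err}(t)\ge c\,\frac t{t_*}\qquad\mbox{for}\quad\eps^{-1-\eta}\le t\le\eps^\eta t_* .
$$
\end{theo}

\begin{rema}
{\bf i.} The theorem applies to the CH and DP equations. On these times they are, up to the factor $\eps^{-\eta}$, no more accurate than the KdV equation. The cause is their linear dispersion relation, whose fifth order term differs from that of (\ref{ww}) and (\ref{gn}).\\
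{\bf ii.} A factor $\eps^{-\eta}$ separates the two theorems. We have not removed it, nor have we proved a lower bound at times exactly of order $1/\eps$.
\end{rema}

\begin{proof}
Here $a=1$, $h$ is a positive power of $\nu$, and $\nu\tau\le\nu^\eta$. Let $q_0=-\frac32u^0(hx)$ and $\mathsf Q=\frac32u^0(0)$. For each model define $\hat y$ and $\hat w$ by
$$
\hat y'=1-\nu c_3q_0,\qquad\hat y(0)=0,\qquad\hat w\circ\hat y=q_0+\nu c_1q_0^2 .
$$
The functions $\hat y'$ and $\hat w\circ\hat y$ differ from the initial values of $y_x$ and $w\circ y$ by $O(\nu h^2+\nu^2)$. We use (\ref{repr}) and (\ref{comp}) with a loss exponent that is small in terms of $\eta$ and $p$, and find
\begin{equation}\label{repr2}
q(\tau,x)=(\Phi_\tau\hat w)(\hat y(x'))+o(\nu\tau)
\end{equation}
for $\tau\ge h^{-1}\nu^{-\eta/2}$. We keep to such times. Note that $\hat y$ is a translation to the right of the support of $q_0$.

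\noindent
{\bf Step 1.} We estimate the scattering data. The potential $\hat w$ is an even semiclassical well with a nondegenerate minimum, supported in an interval $[-b,b]$ with $b=O(1/h)$. It has $O(1/h)$ eigenvalues $-\kappa_1^2<-\kappa_2^2<\cdots$. By the harmonic approximation \cite{He}, $\kappa_1^2=-\hat w(0)+O(h)$ and $\kappa_1-\kappa_2\ge ch$, and the ground state concentrates where $hy=o(1)$. The Hellmann-Feynman formula then gives
\begin{equation}\label{hf}
\partial_\beta\kappa_1^2=\tfrac{10}3\nu\mathsf Q^2(1+o(1)).
\end{equation}

Write the normalized eigenfunctions as $\phi_j=\gamma_je^{-\kappa_jy}$ for $y\ge b$, and let $S_j=\int_0^b(\hat w+\kappa_j^2)_+^{1/2}$. Agmon's estimate gives $\vert\phi_j(b)\vert\le h^{-C}e^{-S_j}$. Conversely, let $\mathsf v=(\vert\hat w+\kappa_1^2\vert+h^2)^{1/2}$. The logarithmic derivative of $\phi_1'^2+\mathsf v^2\phi_1^2$ is at least $-2\mathsf v-2\vert\mathsf v'\vert/\mathsf v$, and $\phi_1(0)^2\ge ch$. Hence $\phi_1(b)\ge h^Ce^{-S_1}$. Since $\hat w+\kappa_1^2\ge c(hy)^2-Ch$ on $[0,b]$, we obtain for $j\ge2$
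\begin{equation}\label{norming}
\log\vert\gamma_j/\gamma_1\vert\le S_1-S_j+C\vert\log h\vert\le Ch^{-1}\vert\log h\vert\,(\kappa_1-\kappa_j).
\end{equation}

\noindent
{\bf Step 2.} We describe the first crest. The KdV solution issued from $\hat w$ is determined at a point $y$, through the Marchenko equation \cite{GGKM}, by the restriction to $[2y,\infty)$ of
$$
\Omega(z)=\sum_j\gamma_j^2e^{8\kappa_j^3\tau-\kappa_jz}+\frac1{2\pi}\int\mathsf R(k)e^{8ik^3\tau+ikz}\,dk .
$$
Define $\mathsf X=4\kappa_1^2\tau+O(1/h)$ by $\gamma_1^2e^{8\kappa_1^3\tau-2\kappa_1\mathsf X}=2\kappa_1$.

As $\hat w$ has compact support, we can move the integral to a line $\im k=\kappa_*\in[\kappa_1/3,\kappa_1/2]$ at distance at least $ch$ from the poles. This removes the terms with $\kappa_j<\kappa_*$, and $\vert\mathsf R\vert\le e^{C/h}$ on the new line. For $z\ge2\mathsf X-2$, the integral is then at most $e^{C/h-c\tau}e^{-\kappa_*(z-2\mathsf X)}$. By (\ref{norming}), each remaining term with $j\ge2$ is at most
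$$
C\exp\Big(-(\kappa_1-\kappa_j)\big(8\kappa_1\kappa_j\tau-Ch^{-1}\vert\log h\vert\big)\Big)e^{-\kappa_*(z-2\mathsf X)}\le Ce^{-ch\tau}e^{-\kappa_*(z-2\mathsf X)} .
$$
The derivatives in $z$ obey the same bounds, and $e^{-ch\tau}$ is smaller than every power of $\nu$. The Marchenko operator of the term $j=1$ is the identity plus a nonnegative operator of rank one. So the KdV solution agrees on $[\mathsf X-1,\infty)$ with $-2\kappa_1^2\sech^2\kappa_1(y-\mathsf X)$, up to $O(\nu^2)$ and with any number of derivatives.

The flow of $K_5$ over the time $\nu\beta\tau$ adds $\nu\beta\tau K_5+O(\nu^2\tau^2)$, and $K_5=16\kappa_1^4\partial_y$ on this soliton. Up to $o(\nu\tau)$, the function $\Phi_\tau\hat w$ is therefore, on $[\mathsf X-1,\infty)$, a soliton of speed
$$
\mathsf c(\beta)=4\kappa_1^2-16\nu\beta\kappa_1^4 .
$$
By (\ref{hf}), $\mathsf c(\beta)-\mathsf c(\underline\beta)=-\frac83\nu\mathsf Q^2(\beta-\underline\beta)(1+o(1))$.

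\noindent
{\bf Step 3.} We conclude. Let $x$ be at a bounded distance from the crest at time $\tau$. For any fixed $\theta>0$, the point $x$ lies far ahead of the crest at the times in $[\theta\tau,(1-\theta)\tau]$, so that $q$ and $q_{xx}$ are $o(1)$ there. The formula for $y_\tau$ and (\ref{ellinf}) then give $x'-x=o(\nu\tau)$. So we may replace $x'$ by $x$ in (\ref{repr2}).

The positions of the crests in the two models are affine in $\tau$, and their speeds differ by at least $c\nu$. At one of the times $\tau/2$ and $\tau$ they are thus at least $c\nu\tau/4$ apart, while the two values of $\kappa_1$ differ by $O(\nu)$. One unit ahead of the foremost crest, we find $\vert\underline u-u\vert\ge c'\nu\tau$. Since $6\nu\tau=t/t_*$, the theorem follows.
\end{proof}

\end{document}
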